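\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{Stability of Infinite Systems of Coupled Oscillators\\ Without a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase-locked states of weakly coupled oscillators model synchronous activity in neural and physical networks. Bramburger showed that small summable perturbations of such a state on an infinite graph decay algebraically, provided the linearized weights are symmetric and nonnegative and the graph has a Poincar\'e inequality and volume growth of order $d\geq2$. We strengthen this in two ways. First, with no symmetry, volume growth or Poincar\'e assumption, and with small negative weights allowed, perturbations that are small only in $\ell^\infty$ obey the same $\ell^p\to\ell^q$ bounds as the linearization. Second, under Bramburger's geometric assumptions, now for every $d$, nonnegativity of the weights can be replaced by coercivity of their quadratic form, a condition which is necessary up to its borderline case. The results settle the open case $d<2$. They also apply to directed networks, to rotating waves under nonlocalized perturbations, and to states with strongly repulsive bonds.
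\end{abstract}

\section{Introduction}

Rhythmic activity in populations of neurons is often modelled by weakly interacting limit cycles. Averaging leaves one phase for each oscillator, and patterns such as travelling and rotating waves appear as phase-locked solutions of the reduced equations. We study their stability in the system
\begin{equation}\label{Phase}
\dot\theta_v=\omega_v+\sum_{u\in N(v)}H_{vu}(\theta_u-\theta_v),\qquad v\in V.
\end{equation}
Here $V$ is countably infinite, $N(v)\subset V\setminus\{v\}$ lists the oscillators that influence $v$, and each $H_{vu}$ is $2\pi$-periodic.

The linearization about a phase-locked state is a weighted graph Laplacian. For finite connected networks, Ermentrout \cite{Erm} proved stability when the weights are nonnegative. Infinite networks typically have no spectral gap, and Bramburger \cite[Theorem 4.5]{B1} used random walk estimates in its place. For identical coupling functions and $\psi(0)$ small in $\ell^1$, he obtained for the perturbation $\psi$ the bounds
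\begin{equation}\label{Old}
\|\psi(t)\|_q\leq C(1+t)^{-\frac d2(1-\frac1q)}\|\psi(0)\|_1,\qquad 1\leq q\leq\infty.
\end{equation}
The weights must be symmetric and nonnegative, and the graph must satisfy local ellipticity, a Poincar\'e inequality and volume growth of order $d\geq2$. Lower dimensions and directed graphs were left open. The sequel \cite{B2} treats directed weights with summable antisymmetric part, again for $d\geq2$, and repeats the question about $d<2$.

Related work includes synchronization of infinite Kuramoto networks through estimates on the phase diameter \cite{HLS}, and stability of twisted states on a ring, where Fourier analysis can handle weights of both signs \cite{WSG,MW}. For wave trains in reaction-diffusion equations, de Rijk \cite{dR} proved stability against bounded perturbations using the Cole--Hopf transform.

We prove two theorems. Theorem~\ref{thm:A} reduces nonlinear stability to linear stability on a directed network of arbitrary large-scale geometry, and requires smallness only in $\ell^\infty$. Its Corollary~\ref{cor:A} extends \eqref{Old} to all dimensions and all $\ell^p$ data. The corollary covers symmetric weights, balanced directed weights, and nonnegative weights with summable antisymmetric part. Theorem~\ref{thm:B} keeps the symmetry and geometry of \cite{B1}, without the restriction on $d$, and permits negative weights of any size compatible with coercivity. In neither theorem need the system have a maximum principle. The main new ingredients are two substitutes for it, Propositions~\ref{prop:Z} and~\ref{prop:U}.

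Section~\ref{sec:Pert} derives the perturbation equation and Section~\ref{sec:Graphs} collects facts about graphs. The theorems are stated in Section~\ref{sec:Main} and proved in Sections~\ref{sec:A} and~\ref{sec:B}. Section~\ref{sec:App} gives examples, and Section~\ref{sec:Disc} describes what remains open.

\section{The Perturbation System}\label{sec:Pert}

The \emph{influence graph} $G=(V,E)$ is the undirected, unweighted graph in which $\{v,u\}$ is an edge if $u\in N(v)$ or $v\in N(u)$. The following is assumed throughout.

\begin{hyp}\label{hyp:0}
The graph $G$ is connected and its degrees are at most $D$. The functions $H_{vu}$ are $C^2$, with $|H_{vu}'|,|H_{vu}''|\leq M$.
\end{hyp}

Fix a phase-locked solution $\Omega t+\bar\theta_v$ of \eqref{Phase} and write $\theta_v=\Omega t+\bar\theta_v+\psi_v$. Then
\begin{equation}\label{Pert}
\dot\psi_v=\sum_{u\in N(v)}\big[H_{vu}(\bar\theta_u-\bar\theta_v+\psi_u-\psi_v)-H_{vu}(\bar\theta_u-\bar\theta_v)\big],\qquad\psi(0)=\psi_0.
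\end{equation}
The right side is globally Lipschitz on each $\ell^p=\ell^p(V)$, $1\leq p\leq\infty$. Hence every $\psi_0\in\ell^p$ gives a unique global solution in $\ell^p$.

Define the weights $w(v,u)=H_{vu}'(\bar\theta_u-\bar\theta_v)$ for $u\in N(v)$, and $w(v,u)=0$ otherwise. Put
\[
[Lx]_v=\sum_uw(v,u)(x_u-x_v),\quad \Gamma(x)_v=\sum_uw(v,u)(x_u-x_v)^2,\quad Q(x)_v=\sum_{u\in N(v)}(x_u-x_v)^2.
\]
Products of sequences are taken entrywise, as are absolute values of, and inequalities between, sequences or matrices. By Taylor's theorem and a direct expansion,
\begin{equation}\label{Split}
\dot\psi=L\psi+\mathcal G(\psi),\qquad|\mathcal G(x)|\leq\tfrac M2Q(x),\qquad 2x\,Lx=L(x^2)-\Gamma(x).
\end{equation}

For fixed $t$, the solution with initial value $\sigma x$ equals $\sigma e^{tL}x+O(\sigma^2)$ in $\ell^\infty$ as $\sigma\to0$. By Fatou's lemma,
\begin{equation}\label{Converse}
\|\psi(t)\|_q\leq K\|\psi_0\|_p\ \text{ for all small }\psi_0\in\ell^p\quad\Longrightarrow\quad\|e^{tL}\|_{p\to q}\leq K.
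\end{equation}
Thus no nonlinear bound can be better than the linear one.

\section{Graphs and Their Heat Semigroups}\label{sec:Graphs}

\subsection{Preliminary Definitions}

Orient the edges of $G$ arbitrarily and set $\nabla x(e)=x_u-x_v$ for $e=(v,u)$. Let $A=\nabla^*\nabla$ be the combinatorial Laplacian. The semigroup $e^{-tA}$ is self-adjoint on $\ell^2$ and contractive on every $\ell^p$. We write $\rho$ for the graph distance and $B(v,r)$ for closed balls. Constants $C,c>0$ may change from line to line.

\begin{defn}
Let $d>0$. The graph $G$ satisfies
\begin{itemize}
\item $VG(d)$ if $cr^d\leq\#B(v,r)\leq Cr^d$ for all $v\in V$ and $r\geq1$;
\item $PI$ if $\min_{s\in\mathbb R}\sum_{u\in B(v,r)}(x_u-s)^2\leq Cr^2\sum_{e\subset B(v,2r)}\nabla x(e)^2$ for all $v,r,x$;
\item the Nash inequality $NI(d)$ if $\|x\|_2^{2+4/d}\leq C\|\nabla x\|_2^2\|x\|_1^{4/d}$ for all $x\in\ell^1$.
\end{itemize}
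\end{defn}

\subsection{Heat Semigroup Estimates}

The Riesz transform $\mathcal R:\ell^2(V)\to\ell^2(E)$ is the isometry defined by $\nabla=\mathcal RA^{1/2}$. We use three published results.

\begin{prop}\label{prop:Known}
Suppose that $G$ satisfies $VG(d)$ and $PI$.
\begin{enumerate}
\item[(i)] {\rm(Delmotte \cite{Del}, with interpolation.)} $\|e^{-tA}\|_{p\to q}\leq Ct^{-\frac d2(\frac1p-\frac1q)}$ for $t>0$ and $1\leq p\leq q\leq\infty$.
\item[(ii)] {\rm(Russ \cite{Russ}; Badr and Russ \cite[\S1.3]{BR}.)} $\mathcal R$ is bounded from $\ell^r(V)$ to $\ell^r(E)$ for all $r$ in an open interval containing $2$.
\item[(iii)] {\rm(Lamberton \cite{Lam}.)} For $1<r<\infty$, the map $g\mapsto\int_0^tAe^{-(t-s)A}g(s)\,ds$ is bounded on $L^r(0,T;\ell^r)$, uniformly in $T$.
\end{enumerate}
\end{prop}

To match the conventions of \cite{BR,Del,Russ}, attach a loop to each vertex so that its total weight is $D+1$. Their local ellipticity condition then holds, and their Laplacian is $A/(D+1)$. The forms of $PI$ with and without an enlarged ball are equivalent under $VG(d)$.

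The next lemma is the classical argument of Nash \cite{Nash}.

\begin{lem}\label{lem:Nash}
\begin{enumerate}
\item[(i)] $G$ always satisfies $NI(1)$. If it satisfies $VG(d)$ and $PI$, then it satisfies $NI(d)$.
\item[(ii)] Assume $NI(d)$ and let $c\leq\pi_v\leq C$. Suppose that on $[0,t]$ we have $\|x(s)\|_1\leq m$ and $\frac d{ds}\sum_v\pi_vx_v^2\leq-c\|\nabla x\|_2^2$. Then $\|x(t)\|_2\leq Cm(1+t)^{-d/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing the increments of $x^2$ along an infinite self-avoiding path gives $\|x\|_\infty^2\leq2\|\nabla x\|_2\|x\|_2$. Together with $\|x\|_2^2\leq\|x\|_1\|x\|_\infty$, this gives $NI(1)$. Under $VG(d)$ and $PI$, optimize over $t$ in
\[
\|x\|_2^2\leq\langle e^{-tA}x,x\rangle+t\|\nabla x\|_2^2\leq Ct^{-d/2}\|x\|_1^2+t\|\nabla x\|_2^2.
\]
For (ii), the function $f=\sum_v\pi_vx_v^2$ satisfies $f'\leq-cm^{-4/d}f^{1+2/d}$ and $f(0)\leq Cm^2$. Integrating gives the claim.
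\end{proof}

\section{Two General Stability Theorems}\label{sec:Main}

Our first hypothesis is local. It asks that every influence be accompanied by a short chain of attractive ones.

\begin{hyp}\label{hyp:A}
There are $\alpha>0$ and an integer $R\geq1$ with the following property. Call $(v,u)$ a \emph{strong arc} if $w(v,u)\geq\alpha$. Whenever $u\in N(v)$, some directed path of at most $R$ strong arcs leads from $v$ to $u$.
\end{hyp}

\begin{thm}\label{thm:A}
Assume Hypothesis~\ref{hyp:A}. There are $\eta,\varepsilon,C>0$, depending only on $D,M,\alpha,R$, such that the following holds if all weights satisfy $w(v,u)\geq-\eta$. For $\|\psi_0\|_\infty\leq\varepsilon$, $t\geq0$ and $1\leq q\leq\infty$, the solution of \eqref{Pert} satisfies
\[
\|\psi(t)\|_\infty\leq4\|\psi_0\|_\infty,\qquad
\|\psi(t)\|_q\leq C\big\|e^{tL}|\psi_0|\big\|_q,\qquad
\|\psi(t)-e^{tL}\psi_0\|_q\leq C\big\|e^{tL}(\psi_0^2)\big\|_q.
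\]
\end{thm}

In particular $\|\psi(t)\|_q\leq C\|e^{tL}\|_{p\to q}\|\psi_0\|_p$. By \eqref{Converse}, this is optimal up to the constant on every such network. Explicit rates follow in many cases.

\begin{cor}\label{cor:A}
In the setting of Theorem~\ref{thm:A}, suppose that $G$ satisfies $NI(d)$ and that one of the following holds.
\begin{enumerate}
\item[(a)] Some row vector $\pi$ with $0<\inf\pi\leq\sup\pi<\infty$ satisfies $\pi L=0$. One can take $\pi\equiv1$ if $w$ is symmetric, or more generally \emph{balanced}: $\sum_uw(v,u)=\sum_uw(u,v)$ for all $v$.
\item[(b)] The relation $u\in N(v)$ is symmetric, $w\geq0$, and $\sum_{v,u}|w(v,u)-w(u,v)|<\infty$.
\end{enumerate}
Then there is $C$ such that, whenever $\|\psi_0\|_\infty\leq\varepsilon$,
\begin{equation}\label{Rates}
\|\psi(t)\|_q\leq C(1+t)^{-\frac d2(\frac1p-\frac1q)}\|\psi_0\|_p,\qquad t\geq0,\quad1\leq p\leq q\leq\infty.
\end{equation}
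If in addition $\psi_0$ vanishes at infinity, then $\|\psi(t)\|_\infty\to0$.
\end{cor}

The second theorem allows negative weights that are not small.

\begin{hyp}\label{hyp:B}
The weights are symmetric and \emph{$\kappa$-coercive} for some $\kappa>0$, meaning that
\[
\sum_{e\in E}w(e)\,\nabla x(e)^2\geq\kappa\|\nabla x\|_2^2\qquad\text{for all }x\in\ell^2.
\]
The graph $G$ satisfies $PI$ and $VG(d)$ for some $d>0$.
\end{hyp}

We call the coupling \emph{odd} if the relation $u\in N(v)$ is symmetric and $H_{uv}(s)=-H_{vu}(-s)$. The Kuramoto coupling $H_{vu}=\sin$ is the main example.

\begin{thm}\label{thm:B}
Assume Hypothesis~\ref{hyp:B}. There are $\varepsilon,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\psi_0\in\ell^1$ and $\|\psi_0\|_2\leq\varepsilon$, then for $t\geq0$ and $1\leq q\leq\infty$,
\[
\|\psi(t)\|_q\leq C(1+\|\psi_0\|_1)(1+t)^{-\frac d2(1-\frac1q)}\|\psi_0\|_1.
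\]
\item[(b)] If the coupling is odd, then both conclusions of Corollary~\ref{cor:A} hold whenever $\|\psi_0\|_\infty\leq\varepsilon$.
\end{enumerate}
\end{thm}

\begin{rmk}
The hypotheses of \cite[Theorem 4.5]{B1} give symmetric weights $w\geq0$ satisfying Hypothesis~\ref{hyp:A}: local ellipticity supplies $\alpha$, and \cite[Hypothesis 4.3]{B1} supplies $R$. Such weights are coercive, by Cauchy--Schwarz along the paths. The weighted graph of \cite{B1} is roughly isometric to $G$, so $G$ satisfies $VG(d)$ and $PI$ by \cite[Proposition 3.8]{B1}. Thus Corollary~\ref{cor:A} and Theorem~\ref{thm:B} each contain that theorem.
\end{rmk}

\begin{rmk}
For symmetric weights, coercivity with $\kappa=0$ is necessary. If $\langle Lx,x\rangle>0$ for some finitely supported $x$, then $\langle e^{tL}x,x\rangle$ grows exponentially by the spectral theorem. By \eqref{Converse}, the bound \eqref{Old} then fails.
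\end{rmk}

\begin{rmk}
One cannot drop both the smallness of $\eta$ and the geometric assumptions. On the $10$-regular tree, couple vertices at distance one by $\sin$ and at distance two by $-\frac1{17}\sin$, and take $\bar\theta=0$. With $\mathsf A$ the adjacency matrix of the tree, $L=(\mathsf A-10)(7-\mathsf A)/17$. The $\ell^2$ spectrum of $\mathsf A$ is $[-6,6]$, so $w$ is coercive. Hypothesis~\ref{hyp:A} also holds. However, the radial solution of $\mathsf Ax=9x$ is bounded, because both roots of $9r^2-9r+1$ lie in $(0,1)$. It satisfies $Lx=\frac2{17}x$, so no bound $\|\psi(t)\|_\infty\leq C\|\psi_0\|_\infty$ is possible.
\end{rmk}

\begin{rmk}
For summable asymmetry, positivity of the symmetrized weights alone does not give decay. On $\mathbb Z^2$, put $w(0,u)=1-K$ and $w(u,0)=1+K$ for the four neighbours $u$ of the origin, and $w=1$ on all other arcs. As $K\to\infty$, $L/K$ converges in norm to a finite-rank operator with eigenvalue $3$. So $e^{tL}$ grows exponentially for large $K$. The arXiv version of \cite[Theorem 4.1]{B2} therefore needs a further restriction when weights are negative. We do not use that result.
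\end{rmk}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

We will absorb $\mathcal G(\psi)$ into the dissipation $\Gamma(\psi)$ in the equation for $\psi^2$. This is a familiar alternative to the Cole--Hopf transform. It fails pointwise as soon as a weight vanishes, so we first construct a positive kernel against which it holds on average. Set
\[
\beta=\frac\alpha{40DM},\qquad\kappa_0=\frac{\alpha\beta^R}{2R^2D^R},\qquad\eta=\min\{\kappa_0,\,40DM(\beta/2)^R\},\qquad\varepsilon=\frac{\kappa_0}{10M},
\]
and define the commuting matrices
\[
P=\frac{L+2DM\,I}{40DM},\qquad X=P(I-P)^{-1},\qquad S=(I-8X)^{-1},\qquad Z_t=S^2e^{tL}.
\]
On every $\ell^p$ we have $\|P\|\leq\frac1{10}$, hence $\|X\|\leq\frac19$ and $\|S\|\leq9$.

The first lemma uses a factorization of the kind introduced for difference schemes by Bramble and Hubbard \cite{BH} and Lorenz \cite{Lor}.

\begin{lem}\label{lem:X}
We have $X\geq0$, and $X(v,u)\geq\beta/2$ on strong arcs.
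\end{lem}

\begin{proof}
Write $P=2T-P_-$, where $2T$ and $P_-$ are the entrywise positive and negative parts of $P$. On the diagonal and on strong arcs, $T\geq\beta/2$. By Hypothesis~\ref{hyp:A}, $T^R(v,u)\geq(\beta/2)^R$ for all $u\in N(v)$. The choice of $\eta$ then gives $P_-\leq T^R$.

Let $Y=\sum_{k\geq0}T^k$. Then $(I-P)Y=I-W$, where
\[
W=(T-P_-)Y\geq(T-T^R)Y\geq0,\qquad\|W\|_{\infty\to\infty}\leq\tfrac1{10}\cdot\tfrac{20}{19}<1.
\]
Hence $I+X=(I-P)^{-1}=Y\sum_{k\geq0}W^k\geq Y\geq I+T$.
\end{proof}

\begin{lem}\label{lem:Series}
For every $y\geq0$, the function $F_y(z)=(1-8z)^{-1}e^{yz/(1+z)}$ has nonnegative Taylor coefficients at $0$.
\end{lem}

\begin{proof}
Write $e^{yz/(1+z)}=\sum_kc_kz^k$; up to sign, the $c_k$ are Laguerre polynomials in $y$. The $n$th coefficient of $F_y$ is $f_n=\sum_{k\leq n}8^{n-k}c_k$. We have $f_0=1$, so let $n\geq1$.

Suppose first that $y\geq4n$. We have $c_0=1$ and $c_1=y\geq c_0$. Differentiating the generating function gives
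\[
(k+1)c_{k+1}=(y-2k)c_k-(k-1)c_{k-1},\qquad k\geq1.
\]
If $k\leq n$ and $c_k\geq c_{k-1}\geq0$, the right side is at least $(y-3k+1)c_k\geq(k+1)c_k$. By induction $c_0,\dots,c_n$ are positive, and so is $f_n$.

Now suppose that $y<4n$. For $\frac18<r<1$, the residue theorem gives
\[
f_n-8^ne^{y/9}=\frac1{2\pi i}\oint_{|z|=r}\frac{F_y(z)}{z^{n+1}}\,dz.
\]
In the unit disc, $\operatorname{Re}\frac z{1+z}<\frac12$. Letting $r\to1$ gives $f_n\geq8^n-e^{y/2}/7\geq8^n-e^{2n}/7>0$.
\end{proof}

\begin{prop}\label{prop:Z}
For all $t\geq0$,
\[
|e^{tL}|\leq Z_t,\qquad8Z_tX\leq Z_t,\qquad\|Z_t\|_{\infty\to\infty}\leq3.
\]
\end{prop}

\begin{proof}
Since $P=X(I+X)^{-1}$ and $\|X\|<\frac18$, we have
\[
Se^{tL}=e^{-2DMt}F_{40DMt}(X),
\]
and the Taylor series converges in norm. Lemmas~\ref{lem:X} and~\ref{lem:Series} show that $Se^{tL}\geq0$. Also $S=\sum_k(8X)^k\geq I+8X$. Therefore
\[
|e^{tL}|=|Se^{tL}(I-8X)|\leq Se^{tL}(I+8X)\leq Z_t,\qquad8Z_tX=Se^{tL}(S-I)\leq Z_t.
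\]
Finally, $L\mathbf1=0$ gives $X\mathbf1=\frac1{19}\mathbf1$, so $Z_t\mathbf1=(\frac{19}{11})^2\mathbf1\leq3\cdot\mathbf1$.
\end{proof}

\begin{lem}\label{lem:Weighted}
Let $z\geq0$ be a bounded row vector with $8zX\leq z$. If $\sum_vz_vQ(x)_v<\infty$, then
\[
\sum_vz_v\Gamma(x)_v\geq\kappa_0\sum_vz_vQ(x)_v.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:X}, $z_u\geq\beta z_v$ for every strong arc $(v,u)$. Let $Q^s(x)_v$ be the part of $Q(x)_v$ coming from strong arcs. For each $v$ and $u\in N(v)$, fix a path $v=v_0,\dots,v_n=u$ as in Hypothesis~\ref{hyp:A}. By Cauchy--Schwarz,
\[
z_v(x_u-x_v)^2\leq R\beta^{-R}\sum_{i<n}z_{v_i}Q^s(x)_{v_i}.
\]
A given vertex occurs as $v_i$ for at most $D^{i+1}$ pairs $(v,u)$, hence at most $RD^R$ times in total. Summing gives $2\kappa_0\sum_vz_vQ(x)_v\leq\alpha\sum_vz_vQ^s(x)_v$. The claim follows because $\Gamma\geq\alpha Q^s-\eta Q$ and $\eta\leq\kappa_0$.
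\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\|\psi_0\|_\infty\leq\varepsilon$, and let $t$ be such that $\|\psi(s)\|_\infty\leq5\varepsilon$ on $[0,t]$. On this interval $2|\psi\,\mathcal G(\psi)|\leq\frac{\kappa_0}2Q(\psi)$. By Proposition~\ref{prop:Z}, Lemma~\ref{lem:Weighted} applies to each row of $Z_{t-s}$. Using \eqref{Split} and differentiating in $\ell^\infty$,
\[
\frac d{ds}Z_{t-s}\big(\psi(s)^2\big)=Z_{t-s}\big(-\Gamma(\psi)+2\psi\,\mathcal G(\psi)\big)\leq-\frac{\kappa_0}2Z_{t-s}Q(\psi).
\]
Integrating, and discarding $Z_0(\psi(t)^2)\geq0$, we get
\[
\int_0^tZ_{t-s}Q(\psi(s))\,ds\leq\frac2{\kappa_0}Z_t(\psi_0^2).
\]
Duhamel's formula and the bound $|e^{(t-s)L}|\leq Z_{t-s}$ now give the pointwise estimates
\begin{equation}\label{Pointwise}
|\psi(t)-e^{tL}\psi_0|\leq\frac M{\kappa_0}Z_t(\psi_0^2),\qquad|\psi(t)|\leq\frac{11}{10}Z_t|\psi_0|.
\end{equation}
In particular $\|\psi(t)\|_\infty\leq4\|\psi_0\|_\infty\leq4\varepsilon$. By continuity the norm never reaches $5\varepsilon$, so \eqref{Pointwise} holds for all $t\geq0$. The remaining bounds follow from $Z_t=S^2e^{tL}$ and $\|S\|_{q\to q}\leq9$.
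\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
\underline{Case (a).} From $\pi L=0$ we get $\pi X=\pi/19$ and $\pi Z_t\leq3\pi$. So $e^{tL}$ is uniformly bounded on $\ell^1$ as well as on $\ell^\infty$. The same is then true of $e^{tL^\dagger}$, where $L^\dagger$ is the adjoint of $L$ for the inner product $\langle x,y\rangle_\pi=\sum_v\pi_vx_vy_v$. By \eqref{Split} and Lemma~\ref{lem:Weighted}, for $x\in\ell^2$,
\[
2\langle L^\dagger x,x\rangle_\pi=2\langle Lx,x\rangle_\pi=-\sum_v\pi_v\Gamma(x)_v\leq-c\|\nabla x\|_2^2.
\]
Lemma~\ref{lem:Nash} bounds both semigroups from $\ell^1$ to $\ell^2$ by $C(1+t)^{-d/4}$. Duality, composition and interpolation give $\|e^{tL}\|_{p\to q}\leq C(1+t)^{-\frac d2(\frac1p-\frac1q)}$, and Theorem~\ref{thm:A} gives \eqref{Rates}. If $\psi_0$ vanishes at infinity, approximating $|\psi_0|$ uniformly by finitely supported sequences shows that $\|e^{tL}|\psi_0|\|_\infty\to0$.

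\underline{Case (b).} We show that (a) holds. Put $w^*(v,u)=\max\{w(v,u),w(u,v)\}$ and $\Lambda=\sum_{v,u}(w^*-w)(v,u)<\infty$. Enumerate the edges of $G$. Let $w^k$ equal $w$ on both orientations of the first $k$ edges, and $w^*$ elsewhere. For each of these $2k$ arcs, fix a self-avoiding path as in Hypothesis~\ref{hyp:A}. Let $V'$ be a finite set that contains these paths and is connected by edges with $w^*>0$.

For $r\in V'$ and weights $\tilde w$, put
\[
\tau_r(\tilde w)=\sum_{\mathcal T}\prod_{(v,u)\in\mathcal T}\tilde w(v,u),
\]
where $\mathcal T$ ranges over the spanning trees of the graph induced on $V'$, oriented towards $r$. The Markov chain tree theorem \cite{AT} says that $(\tau_r(\tilde w))_{r\in V'}$ is a left null vector of the Laplacian on $V'$ with weights $\tilde w$. We claim that for $w^k\leq\tilde w\leq w^*$ and each of the $2k$ arcs $(v,u)$,
\begin{equation}\label{Tree}
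0\leq\frac{\partial\tau_r}{\partial\tilde w(v,u)}\leq C_1\tau_r,\qquad C_1=\alpha^{-1}(DM/\alpha)^R.
\end{equation}

The derivative is the sum, over trees $\mathcal T$ containing $(v,u)$, of the product of the other weights of $\mathcal T$. Delete $(v,u)$ from such a tree. Let $v_j$ be the first vertex on the fixed path $v=v_0,\dots,v_n=u$ that lies outside the component of $v$. For each $i<j$, make $(v_i,v_{i+1})$ the outgoing arc of $v_i$. The result is a spanning tree $\mathcal T'$ oriented towards $r$. The term belonging to $\mathcal T$ is at most $\alpha^{-1}(M/\alpha)^R$ times the weight of $\mathcal T'$. At most $D^R$ trees produce the same $\mathcal T'$, since only the outgoing arcs of $v_0,\dots,v_{n-1}$ can change. This proves \eqref{Tree}.

By symmetry of $w^*$, the number $\tau_r(w^*)>0$ is independent of $r$. Integrating \eqref{Tree} along the segment from $w^k$ to $w^*$ gives
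\[
e^{-C_1\Lambda}\leq\tau_r(w^k)/\tau_r(w^*)\leq1.
\]
Let $V'$ increase to $V$ and then let $k\to\infty$, passing to pointwise convergent subsequences of these ratios. Each equation in $\pi L=0$ has finitely many terms, so the limit $\pi$ satisfies (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

The main step is a Nash estimate for signed, time-dependent weights. For translation-invariant difference operators, maximum-norm bounds without positivity are classical and come from Fourier analysis \cite{Tho}. Here the weights may vary arbitrarily from edge to edge.

\begin{prop}\label{prop:U}
Let $G$ satisfy $VG(d)$ and $PI$. Let $a:\mathbb R\to\ell^\infty(E)$ be continuous, with $|a|\leq M$ and with each $a(t)$ being $\kappa$-coercive. Then the propagator $U(t,s)$ of
\begin{equation}\label{Linear}
\dot x=-\nabla^*\big(a(t)\nabla x\big)
\end{equation}
satisfies $\|U(t,s)\|_{p\to q}\leq C(1+t-s)^{-\frac d2(\frac1p-\frac1q)}$ for $t\geq s$ and $1\leq p\leq q\leq\infty$. The constant depends only on $G$, $M$ and $\kappa$.
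\end{prop}

For nonnegative weights the $\ell^1$ norm of a solution cannot increase. We will show that for signed weights it increases on $[t,2t]$ by a factor of at most $1+Ct^{-\gamma}$, for some $\gamma>0$. Rescaling time and decreasing $\kappa$, we assume that $|a|\leq1$ and $\kappa<1$ until the proposition is proved. We begin with a gradient estimate obtained by the perturbation method of Meyers \cite{Mey}.

\begin{lem}\label{lem:Meyers}
There are $p\in(2,3]$ and $C$, depending only on $G$ and $\kappa$, such that every $\ell^2$ solution of \eqref{Linear} satisfies
\[
\int_t^{2t}\|\nabla x(s)\|_p^p\,ds\leq Ct^{1-\frac p2-\frac d4(p-2)}\|x(t/2)\|_2^p,\qquad t>0.
\]
\end{lem}

\begin{proof}
On $\mathcal X_r=L^r(0,2t;\ell^r(E))$, consider multiplication by $b=1-a$ and the operator
\[
KF(s)=\int_0^s\nabla e^{-(s-\tau)A}\nabla^*F(\tau)\,d\tau.
\]
The energy identity for $\dot y+Ay=\nabla^*F$, $y(0)=0$, shows that $\|K\|\leq1$ on $\mathcal X_2$. Since $\nabla e^{-\tau A}\nabla^*=\mathcal RAe^{-\tau A}\mathcal R^*$, Proposition~\ref{prop:Known} gives $r>2$ and $C_2$, independent of $t$ and $a$, with $\|Kb\|\leq C_2$ on $\mathcal X_r$.

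Let $\Pi$ be the orthogonal projection of $\ell^2(E)$ onto the closure of $\nabla\ell^2$. Then $K=\Pi K\Pi$. Coercivity and $0\leq b\leq2$ give $\|\Pi b\Pi\|\leq1-\kappa$. Hence
\[
(Kb)^n=K(\Pi b\Pi K)^{n-1}b
\]
has norm at most $2(1-\kappa)^{n-1}$ on $\mathcal X_2$, and at most $C_2^n$ on $\mathcal X_r$. By the Riesz--Thorin theorem, $\sum_n\|(Kb)^n\|\leq C$ on $\mathcal X_p$ for $p>2$ close enough to $2$. Fix such a $p\leq3$ for which $\nu:=\frac d2(\frac12-\frac1p)<\frac12$.

Let $\zeta$ be $0$ on $[0,t/2]$, $1$ on $[t,2t]$, and affine in between. Then $y=\zeta x$ solves $\dot y+Ay=\nabla^*(b\nabla y)+\zeta'x$, so
\[
\nabla y=Kb\nabla y+F,\qquad F(s)=\int_0^s\nabla e^{-(s-\tau)A}\zeta'(\tau)x(\tau)\,d\tau.
\]
It follows that $\|\nabla y\|_{\mathcal X_p}\leq C\|F\|_{\mathcal X_p}$. By Proposition~\ref{prop:Known} and the spectral theorem,
\[
\|\nabla e^{-\tau A}\|_{2\to p}\leq\|\mathcal R\|_{p\to p}\|e^{-\tau A/2}\|_{2\to p}\|A^{1/2}e^{-\tau A/2}\|_{2\to2}\leq C\tau^{-\frac12-\nu}.
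\]
Since $|\zeta'|\leq2/t$ and $\|x\|_2$ is nonincreasing, $\|F(s)\|_p\leq Ct^{-\frac12-\nu}\|x(t/2)\|_2$. Raising this to the power $p$ and integrating over $[0,2t]$ completes the proof.
\end{proof}

\begin{lem}\label{lem:Tail}
If $x$ solves \eqref{Linear} with $x(0)=\delta_o$, then $|x_v(s)|\leq Ce^{-\rho(o,v)/\sqrt t}$ for $t\geq1$ and $0\leq s\leq2t$.
\end{lem}

\begin{proof}
We use the exponential weights of Davies \cite{Dav}. Put $g_v=\exp(\min\{\rho(o,v),n\}/\sqrt t)$. On an edge $\{v,u\}$,
\[
\nabla x\,\nabla(g^2x)=\big(\nabla(gx)\big)^2-x_ux_v(g_u-g_v)^2,\qquad(g_u-g_v)^2\leq\frac2tg_ug_v.
\]
Coercivity applied to $gx$ therefore gives
\[
\frac d{ds}\|gx\|_2^2=-2\sum_ea\,\nabla x\,\nabla(g^2x)\leq\frac Ct\|gx\|_2^2.
\]
Thus $\|gx(s)\|_2\leq C$ for $s\leq2t$. Now let $n\to\infty$.
\end{proof}

The next lemma takes the place of $\ell^1$ contraction.

\begin{lem}\label{lem:Chain}
Let $x$ be an $\ell^1$ solution of \eqref{Linear}. For $h>0$, $2\leq p\leq4$ and $s\geq t$,
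\[
\|x(s)\|_1\leq\|x(t)\|_1+h^{1-p}\int_t^s\|\nabla x(\tau)\|_p^p\,d\tau+\sum_v\min\{|x_v(s)|,h\}.
\]
\end{lem}

\begin{proof}
Replacing $x$ by $x/h$, we may take $h=1$. Let
\[
\Phi(\xi)=\sqrt{1+\xi^2}-1,\qquad\Psi(\xi)=\int_0^\xi(1+r^2)^{-3/4}\,dr.
\]
Then $\Phi''=(\Psi')^2$, $0\leq\Psi'\leq1$ and $|\Psi''|\leq1$. For an interval $J=[\xi,\xi']$ of length $\delta$,
\[
\delta\big(\Phi'(\xi')-\Phi'(\xi)\big)-\big(\Psi(\xi')-\Psi(\xi)\big)^2=\frac12\iint_{J\times J}\big(\Psi'(r)-\Psi'(r')\big)^2\,dr\,dr'.
\]
The right side lies between $0$ and $\min\{\delta^2,\delta^4\}\leq\delta^p$. Using $|a|\leq1$, and then coercivity applied to $\Psi(x)\in\ell^2$, we find
\[
\frac d{d\tau}\sum_v\Phi(x_v)=-\sum_ea\,\nabla x\,\nabla\Phi'(x)\leq-\sum_ea\,\big(\nabla\Psi(x)\big)^2+\|\nabla x\|_p^p\leq\|\nabla x\|_p^p.
\]
Integrate, and use $\Phi(\xi)\leq|\xi|\leq\Phi(\xi)+\min\{|\xi|,1\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
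After a time shift, the initial time is $0$. Fix $o\in V$, and put
\[
x(t)=U(t,0)\delta_o,\qquad m(t)=\sup_{0\leq s\leq t}\|x(s)\|_1.
\]
Then $1\leq m(t)\leq e^{2Dt}$. Coercivity and Lemma~\ref{lem:Nash} give
\begin{equation}\label{L2}
\|x(t)\|_2\leq Cm(t)(1+t)^{-d/4}.
\end{equation}
Let $t\geq1$, take $p$ from Lemma~\ref{lem:Meyers}, and set
\[
\sigma=\frac{p-2}{4(p-1)},\qquad\vartheta=\frac\sigma{d+2\sigma},\qquad h=m(t)\,t^{-\frac d2-\sigma}.
\]
By Lemma~\ref{lem:Meyers} and \eqref{L2},
\[
h^{1-p}\int_t^{2t}\|\nabla x\|_p^p\,d\tau\leq Ch^{1-p}m(t)^p\,t^{1-\frac p2-\frac d2(p-1)}=Cm(t)\,t^{-\frac{p-2}4}\leq Cm(t)\,t^{-\sigma}.
\]
By Lemma~\ref{lem:Tail} and $VG(d)$, for $t\leq s\leq2t$,
\[
\sum_v\min\{|x_v(s)|,h\}\leq h^{1-\vartheta}\sum_v|x_v(s)|^\vartheta\leq Ch^{1-\vartheta}t^{d/2}\leq Cm(t)\,t^{-\sigma/2}.
\]
Lemma~\ref{lem:Chain} now yields
\[
m(2t)\leq\big(1+Ct^{-\sigma/2}\big)m(t),\qquad t\geq1.
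\]
The product $\prod_{k\geq0}(1+C2^{-k\sigma/2})$ converges, so $m$ is bounded, uniformly in $o$. By superposition and \eqref{L2},
\[
\|U(t,s)\|_{1\to1}\leq C,\qquad\|U(t,s)\|_{1\to2}\leq C(1+t-s)^{-d/4}.
\]

The transpose of $U(t,s)$ is the propagator for the weights $a(t+s-\cdot)$, which satisfy the same assumptions. This gives the $\ell^\infty\to\ell^\infty$ and $\ell^2\to\ell^\infty$ bounds. Splitting $[s,t]$ at its midpoint gives the $\ell^1\to\ell^\infty$ bound, and interpolation gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\underline{Part (a).} Here $L=-\nabla^*w\nabla$, so Proposition~\ref{prop:U} applies to $e^{tL}$. By \eqref{Split} we have $\|\mathcal G(\psi)\|_1\leq M\|\nabla\psi\|_2^2$, and therefore
\[
\frac d{dt}\|\psi\|_2^2\leq-2\big(\kappa-M\|\psi\|_2\big)\|\nabla\psi\|_2^2.
\]
If $\|\psi_0\|_2\leq\kappa/(2M)$, it follows that $\|\psi\|_2$ is nonincreasing and
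\[
\frac d{dt}\|\psi\|_2^2\leq-\kappa\|\nabla\psi\|_2^2,\qquad\int_t^\infty\|\mathcal G(\psi(s))\|_1\,ds\leq\frac M\kappa\|\psi(t)\|_2^2.
\]
Duhamel's formula gives $\|\psi(t)\|_1\leq C(\|\psi_0\|_1+\|\psi_0\|_2^2)\leq C\|\psi_0\|_1$. Lemma~\ref{lem:Nash} then gives $\|\psi(t)\|_2\leq C(1+t)^{-d/4}\|\psi_0\|_1$. Finally, Duhamel's formula on $[t/2,t]$ gives
\[
\|\psi(t)\|_\infty\leq C(1+t)^{-d/4}\|\psi(t/2)\|_2+C\|\psi(t/2)\|_2^2\leq C(1+t)^{-d/2}\big(\|\psi_0\|_1+\|\psi_0\|_1^2\big).
\]
The other values of $q$ follow by interpolation.

\underline{Part (b).} For odd coupling, the quantity
\[
a(t,\{v,u\})=\int_0^1H_{vu}'\big(\bar\theta_u-\bar\theta_v+r(\psi_u(t)-\psi_v(t))\big)\,dr
\]
is symmetric in $v$ and $u$, and $\psi$ solves \eqref{Linear} with these weights. Moreover $|a|\leq M$ and $|a(t)-w|\leq M\|\psi(t)\|_\infty$. So $a(t)$ is $\frac\kappa2$-coercive as long as $\|\psi(t)\|_\infty\leq\kappa/(2M)$.

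Let $C_3\geq1$ be the constant of Proposition~\ref{prop:U} for $\kappa/2$, and take $\varepsilon=\kappa/(4MC_3)$. Suppose that $\|\psi\|_\infty\leq\kappa/(2M)$ on $[0,t]$. Extend $a$ outside this interval by its endpoint values. The proposition gives $\|\psi(t)\|_\infty\leq C_3\varepsilon=\kappa/(4M)$, so by continuity the assumed bound holds for all time. Thus $\psi(t)=U(t,0)\psi_0$ satisfies \eqref{Rates}. Convergence for data vanishing at infinity follows by applying this same $U$ to finitely supported approximations of $\psi_0$.
\end{proof}

\section{Applications}\label{sec:App}

\subsection{The Rotating Wave Under Nonlocalized Perturbations}

The nearest-neighbour Kuramoto model on $\mathbb Z^2$ has a rotating wave \cite{B0}. As shown in \cite[\S6.2]{B1}, its weights are bounded below by a positive constant, except on the four edges of the core. There the phase gap is $\pi/2$ and the weight is zero. Arbitrarily small perturbations make these bonds repulsive, so the system is not cooperative in any neighbourhood of the wave.

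Each core edge has a detour of length three. Hence Hypothesis~\ref{hyp:A} holds with $R=3$, and Corollary~\ref{cor:A} applies with $d=2$.

\begin{cor}
The rotating wave is Lyapunov stable in $\ell^\infty(\mathbb Z^2)$. If $\|\psi_0\|_\infty$ is small, then $\|\psi(t)\|_\infty\leq C(1+t)^{-1/p}\|\psi_0\|_p$ for all $p\in[1,\infty]$. If $\psi_0$ also vanishes at infinity, then $\psi(t)\to0$ uniformly.
\end{cor}

\subsection{Chains and Twisted States}

Let $V=\mathbb Z^d$ and $N(n)=n+J$, where $J=-J\subset\mathbb Z^d\setminus\{0\}$ is finite and contains the unit vectors. Take equal frequencies and a common coupling function $H$. Every $\bar\theta_n=k\cdot n$ is phase-locked, and its weights $w(n,n+j)=H'(k\cdot j)$ are balanced.

For $d=1$, $H=\sin$ and $k=0$, these include the chains left open in \cite[\S7]{B1}. Corollary~\ref{cor:A} gives $\|\psi(t)\|_\infty\leq C(1+t)^{-1/2}\|\psi_0\|_1$. The same holds for any $H$ with $H'(0)>0$.

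For nearest-neighbour coupling with $H(s)=\sin(s+\gamma)$, the corollary applies in every dimension when $|\gamma|+\max_i|k_i|<\pi/2$. If $\gamma\neq0$ and $k\neq0$, the antisymmetric part of $w$ is not summable, so this case lies outside \cite{B2}.

For $H=\sin$, Plancherel's theorem shows that Hypothesis~\ref{hyp:B} is equivalent to
\[
\sum_{j\in J}\cos(k\cdot j)\big(1-\cos(\xi\cdot j)\big)\geq c|\xi|^2,\qquad\xi\in[-\pi,\pi]^d.
\]
This is the lattice form of the linear criterion in \cite{WSG}. For $d=1$ and $J=\{\pm1,\pm2\}$ it says that $\cos k>0$ and $\cos k+4\cos2k>0$. Theorem~\ref{thm:B}(b) therefore applies for
\[
|k|<\arccos\frac{\sqrt{129}-1}{16}\approx0.867,
\]
whereas the weights are nonnegative only for $|k|\leq\pi/4$.

\subsection{Aperiodic Patterns With Repulsive Bonds}

Take nearest-neighbour sine coupling on $\mathbb Z^2$, and any set $E_0$ of edges at mutual distance at least five. Put $\bar\theta=1$ at one end of each edge in $E_0$, $\bar\theta=-1$ at the other end, and $\bar\theta=0$ elsewhere. This state is phase-locked for the frequencies $\omega_v=-\sum_{u\in N(v)}\sin(\bar\theta_u-\bar\theta_v)$.

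Each edge of $E_0$ has weight $\cos2\approx-0.416$. It also has two detours of length three, with combined conductance $2(1+2/\cos1)^{-1}>0.425$. All these detours are edge-disjoint, so Cauchy--Schwarz along them shows that $w$ is coercive. This is an effective resistance test of the kind in \cite{ZB}. By Theorem~\ref{thm:B}(b), all of these states satisfy \eqref{Rates} with $d=2$, with constants independent of $E_0$.

\section{Discussion}\label{sec:Disc}

The restriction $d\geq2$ in \cite{B1} came from bounding the nonlinearity through a decay rate for the gradient. The nonlinearity is in fact controlled by the time-integrated dissipation, in every dimension and without symmetry. Volume growth and the Poincar\'e inequality are used here for a different purpose, namely to control negative weights that are not small.

Several cases are not covered. For couplings that are not odd, Theorem~\ref{thm:B} requires smallness in $\ell^2$, and we do not know whether smallness in $\ell^\infty$ suffices. Symmetric weights whose form is nonnegative but not coercive are also left open, as are directed networks with large negative weights. Finally, our value of $\eta$ is explicit but has not been optimized.

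\end{document}
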